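\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{problem}{Open problem}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\err}{\mathsf{err}}
\newcommand{\TV}{\mathsf{TV}}
\newcommand{\KL}{\mathsf{KL}}
\newcommand{\var}{\operatorname{var}}
\newcommand{\poi}{\operatorname{poi}}
\newcommand{\Poi}{\operatorname{Poi}}
\newcommand{\artanh}{\operatorname{artanh}}
\newcommand{\one}{\mathbf 1}
\newcommand{\PG}{\mathcal P_{\mathsf G}}
\newcommand{\PH}{\mathcal P_{\mathsf H}}
\newcommand{\PD}{\mathcal P_{\mathsf D}}
\newcommand{\PDb}{\mathcal P_{\mathsf{Db}}}
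\newcommand{\IG}{I_{\mathsf G}}
\newcommand{\ID}{I_{\mathsf D}}
\newcommand{\IH}{I_{\mathsf H}}
\newcommand{\mm}{\mathsf m}

\title{The exact minimax error of likelihood-free hypothesis testing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A sample of size $m$ comes from one of two unknown distributions. The two are $\eps$ apart in total variation, and each can be simulated $n$ times. Gerber and Polyanskiy found, up to constant factors, the pairs $(n,m)$ for which the source of the sample can be identified. We remove the constant factors. As $\eps\to0$, the minimax error is $\Phi(-\sqrt I)+o(1)$, where $I$ is given by convex variational problems. For the Gaussian sequence model on a Sobolev ellipsoid, and for bounded or arbitrary distributions on an alphabet of size $k\to\infty$, this holds uniformly over all $n$ and $m$. For example, $I\sim4e\,n^2m\eps^4/k^2$ for arbitrary discrete distributions when $n,m\ll k$. For $\beta$-smooth densities on $[0,1]^d$ our bounds match when $m=o(n)$, which is where the two sample sizes trade off. Elsewhere they determine $I$ within a factor $2^{d/\beta}$.
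\end{abstract}

\tableofcontents

\section{Introduction}

In particle physics, cosmology and epidemiology a model is often a computer program. It generates synthetic data, but its likelihood cannot be evaluated. Choosing between two such models consumes two resources, real observations and simulator calls.

Gerber and Polyanskiy \cite{GP} studied the exchange between these resources through \emph{likelihood-free hypothesis testing} (LFHT). We see $n$ simulated observations from each of two distributions, which lie in a known class $\mathcal P$ and are $\eps$-separated. We must decide which of them produced $m$ real observations. The main theorem of \cite{GP} says that, for three non-parametric classes, this is possible exactly when
\begin{equation}\label{eq:GP}
m\gtrsim\eps^{-2},\qquad n\gtrsim n_{\mathsf{GoF}},\qquad nm\gtrsim n_{\mathsf{GoF}}^2 .
\end{equation}
Here $n_{\mathsf{GoF}}$ is the sample complexity of goodness-of-fit testing over $\mathcal P$.

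A result of this form does not say how many simulations buy a prescribed error probability, and it cannot rank tests that have the same rate. Our goal is to find the minimax error itself.

\subsection{Informal statement of the main result}

We show that the minimax error is $\Phi(-\sqrt{I(n,m,\eps)})+o(1)$, and we identify $I$. The region \eqref{eq:GP} is thereby replaced by $\{I\geq z_\alpha^2\}$, where $\alpha$ is the desired error and $z_\alpha=\Phi^{-1}(1-\alpha)$. For distributions on $k$ symbols with all probabilities at most $C/k$, where $C=\infty$ is allowed,
\[
I=\frac{2nm\,\eps^2}{2n+m}\cdot K_C\Big(\frac{2n+m}{k}\Big)\cdot\Gamma_C\Big(\frac{2n\eps^2}{k}\Big).
\]
The functions $K_C$ and $\Gamma_C$ are nondecreasing and tend to one. The factor $\Gamma_C$ is the price of not knowing the direction in which the two distributions differ. The factor $K_C$ is the price of not knowing which symbols are heavy.

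The constants show two effects that \eqref{eq:GP} hides. First, perturbations of the uniform distribution are not least favorable for sparse samples: they overstate $I$ by a factor $C$. Second, in the $s$-smooth Gaussian model the least favorable pair changes with $m/n$. It is symmetric about the origin when $m\ll n$. When $m\gg n$, one of its members moves to the origin, and $I$ gains a factor $2^{1/s}$.

\subsection{Related work}

LFHT goes back to Ziv \cite{Ziv} and Gutman \cite{Gutman}, who studied error exponents on a fixed alphabet. Growing alphabets were considered in \cite{KWTV,HM}. After \cite{GP}, Gerber, Han and Polyanskiy \cite{GHP} found the dependence on the error probability and removed a logarithmic gap for arbitrary discrete distributions. Jia and Polyanskiy \cite{JP} treated $\ell_p$-bodies and quadratically convex sets. Kumar, Pote and Scarlett \cite{KPS} allowed unequal simulation budgets. These characterizations of the sample complexity all hold up to constant or logarithmic factors.

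Sharp constants are known for simpler problems. For ellipsoids they are due to Pinsker \cite{Pinsker} in estimation and to Ermakov \cite{Ermakov} in signal detection. For uniformity testing see Gupta and Price \cite{GuP} and Kipnis \cite{Kipnis}. We follow the method of Ingster and Suslina \cite{IS}, in which one extremal problem yields both a test and a prior. Duality is used in a similar way for identity testing in \cite{DMVW}.

We also use several other known ideas. Weighting a symbol by a function of its pooled count comes from closeness testing \cite{CDVV}. Random sign perturbations are due to Ingster \cite{Ingster} and Paninski \cite{Paninski}. Hiding light symbols behind heavy ones is the construction analyzed by Valiant \cite{Valiant}. In Appendix~\ref{app:corner} we decorrelate a posterior by revealing a few extra observations, as in \cite{Montanari}.

\subsection{Contributions}

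Theorems~\ref{thm:G} and~\ref{thm:D} give the asymptotic minimax error for three of the four classes of \cite{GP}, with no restriction on $(n,m)$. Theorems~\ref{thm:H} and~\ref{thm:corner} treat the fourth class, smooth densities. For that class the result is not complete. When $m\gtrsim n$, our bounds on $I$ differ by a factor of at most $2^{d/\beta}$. At the end point $m\asymp\eps^{-2}$ the bounds match, but we do not reduce them to a limiting constant.

\subsection{Structure}

Section~\ref{sec:setup} defines the problem, the classes and the tests. Section~\ref{sec:results} states the results, Section~\ref{sec:sketch} gives the arguments common to all classes, and Section~\ref{sec:open} lists open problems. The appendices contain the remaining proofs.

\subsection{Notation}

We write $\Phi$ for the standard normal cdf, $\poi_j(y)=e^{-y}y^j/j!$, and $N_{(l)}=N(N-1)\cdots(N-l+1)$. The relations $\lesssim$ and $\asymp$ hide constants, and $f\sim g$ means $f/g\to1$. Throughout,
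\[
M=2n+m,\qquad t=\frac mM,\qquad \bar m=\frac{2nm}{M},\qquad \omega=t(1-t)^2 .
\]
If the two candidate distributions have densities $p,q$, we put $\mu=(p+q)/2$ and $\delta=(p-q)/2$. Their total variation distance is then $\|\delta\|_1$. We ignore the rounding of sample sizes.

\section{Minimax error, non-parametric classes and tests}\label{sec:setup}

\subsection{The testing problem}

We observe independent samples $X\sim\PP_{\mathsf X}^{\otimes n}$, $Y\sim\PP_{\mathsf Y}^{\otimes n}$ and $Z\sim\PP_{\mathsf Z}^{\otimes m}$. It is known that $\PP_{\mathsf X},\PP_{\mathsf Y}\in\mathcal P$ and $\TV(\PP_{\mathsf X},\PP_{\mathsf Y})\ge\eps$. The hypotheses are $H_0:\PP_{\mathsf Z}=\PP_{\mathsf X}$ and $H_1:\PP_{\mathsf Z}=\PP_{\mathsf Y}$.

\begin{definition}
The \emph{minimax error} is
$\err(n,m,\eps,\mathcal P)=\inf_\psi\max_{i=0,1}\sup_{H_i}\PP(\psi\ne i)$,
where $\psi$ ranges over possibly randomized tests.
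\end{definition}

\subsection{Four classes of distributions}

The classes are those of \cite{GP}. The parameters $s,\beta,d,C$ are fixed.
\begin{enumerate}
\item[(i)] $\PG(s,C)$ consists of the laws $\otimes_{j\ge1}\mathcal N(\theta_j,1)$ with $\theta$ in $\mathcal E=\{\theta:\sum_jj^{2s}\theta_j^2\le C\}$, where $s,C>0$. Here we write the two mean vectors as $\mu+\delta$ and $\mu-\delta$. They are $\eps$-separated exactly when $\|\delta\|_2\ge\rho$, where $\rho=\Phi^{-1}(\frac{1+\eps}2)\sim\eps\sqrt{\pi/2}$.
\item[(ii)] $\PDb(k,C)$, with $C>1$, consists of the distributions on $k$ symbols with $\|p\|_\infty\le C/k$.
\item[(iii)] $\PD(k)=\PDb(k,\infty)$ consists of all distributions on $k$ symbols.
\item[(iv)] $\PH(\beta,d,C)$, with $\beta>0$ and $C>1$, consists of the densities $f$ on $[0,1]^d$ whose derivatives of order at most $\underline\beta=\lceil\beta-1\rceil$ are bounded by $C$, and for which
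\[
[f]_\beta:=\max_{|\alpha|=\underline\beta}\ \sup_{y\ne y'}\frac{|f^{(\alpha)}(y)-f^{(\alpha)}(y')|}{\|y-y'\|_2^{\beta-\underline\beta}}\le C .
\]
\end{enumerate}

\subsection{Tests for LFHT}\label{sec:tests}

Let $\tau$ exchange $X$ and $Y$. It maps $H_0$ onto $H_1$. Call a statistic $T$ \emph{odd} if $T\circ\tau=-T$. The test that accepts $H_0$ when an odd $T$ is positive has both errors at most $\sup_{H_0}\PP(T\le0)$.

\subsubsection{Weighted quadratic tests}

Pool the three samples into points $y_a$ with labels $L_a\in\{\mathsf X,\mathsf Y,\mathsf Z\}$. Listing values in this order, define the label functions $e_1=(1,-1,0)$ and $e_2=(-t,-t,1-t)$. For a symmetric kernel $H$, the statistic
\begin{equation}\label{eq:T}
T=\sum_{a\ne b}H(y_a,y_b)\,e_1(L_a)\,e_2(L_b)
\end{equation}
is odd. With $H(y,y')=\one\{y=y'\}$ it is a positive multiple of $\|\widehat p_{\mathsf Y}-\widehat p_{\mathsf Z}\|_2^2-\|\widehat p_{\mathsf X}-\widehat p_{\mathsf Z}\|_2^2$, which gives the test of \cite{GP}. Our kernels are allowed to depend on the data.

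\subsubsection{Linear tests}

Suppose $m=o(n)$. Set aside $n'$ points from each of $X$ and $Y$, where $m\ll n'\ll n$, and learn a function $f$ from the others. The \emph{linear test based on $f$} accepts $H_0$ if the average of $f$ over $Z$ exceeds its average over the $2n'$ reserved points. Its quality is governed by the \emph{gain}
\[
V(f)=2\int f\delta-\int f^2\mu .
\]
This is the reduction in squared error obtained when $f$ is used to predict the $\pm1$ label of a simulated point.

\section{Results}\label{sec:results}

\subsection{Gaussian sequence model}

Define
\begin{equation}\label{eq:IG}
\IG=\min\Big\{\sum_{j\ge1}\frac{2n\delta_j^2}{1+2n\delta_j^2}\big(m(\mu_j+\delta_j)^2+2n\mu_j^2\big)\ :\ \mu\pm\delta\in\mathcal E,\ \|\delta\|_2\ge\rho\Big\}.
\end{equation}
This program is convex in the variables $(\delta_j^2,\delta_j\mu_j)$.

\begin{theorem}\label{thm:G}
As $\eps\to0$,
\[
\sup_{n,m\ge1}\big|\err(n,m,\eps,\PG)-\Phi(-\sqrt{\IG})\big|\to0 .
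\]
\end{theorem}

\begin{proposition}\label{prop:G}
For small $\eps$ we have $\IG\asymp\bar m\rho^2\min\{1,n\rho^{2+1/s}\}$. Let $D=\frac{4s+1}{4s+2}\big((4s+1)C/\rho^2\big)^{1/(2s)}$. If $n=o(\eps^{-2-1/s})$, then
\[
\IG\sim\frac{2nm\rho^4}{D}\quad\text{when }m/n\to0,\qquad\qquad
\IG\sim2^{1/s}\,\frac{4n^2\rho^4}{D}\quad\text{when }m/n\to\infty .
\]
\end{proposition}

The effective dimension $D$ comes from Ermakov's extremal problem. At the other end, $m\asymp\eps^{-2}$, one may take $\mu=0$. The objective then becomes $m\big(\|\delta\|_2^2-\sum_j\delta_j^2/(1+2n\delta_j^2)\big)$, and the last sum is Pinsker's functional.

\subsection{Discrete distributions}

Let $\Pi_C$ be the set of finitely supported laws of a pair $(u,x)$ such that $0<u<C$, $\E u=1$, $\E|x|\ge1$, and $(u,-x)$ has the same law as $(u,x)$. One should think of a random symbol whose two probabilities are $(u\pm\eps x)/k$. With $\xi\sim\mathcal N(0,1)$ independent of $(u,x)$, put
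\[
\mathcal J_\lambda(\pi)=\sum_{j\ge0}\frac{\big(\E[x^2\poi_j(\lambda u)]\big)^2}{\E[u^2\poi_j(\lambda u)]},\qquad
\mathcal G_\sigma(\pi)=\E\,\frac{\big(\E[x\mid u,\ \sqrt\sigma x+\sqrt u\,\xi]\big)^2}{u}.
\]
Let $K_C(\lambda)=\inf_{\Pi_C}\mathcal J_\lambda$ and $\Gamma_C(\sigma)=\inf_{\Pi_C}\mathcal G_\sigma$, and define
\begin{equation}\label{eq:ID}
\ID=\bar m\eps^2\,K_C(\lambda)\,\Gamma_C(\sigma),\qquad\lambda=\frac Mk,\qquad\sigma=\frac{2n\eps^2}{k}.
\end{equation}

\begin{theorem}\label{thm:D}
Let $1<C\le\infty$. As $\eps\to0$ and $k\to\infty$, at arbitrary relative rates,
\[
\sup_{n,m\ge1}\big|\err(n,m,\eps,\PDb(k,C))-\Phi(-\sqrt{\ID})\big|\to0 .
\]
\end{theorem}

\begin{proposition}\label{prop:D}
The functions $K_C$ and $\Gamma_C$ are positive, continuous and nondecreasing on $(0,\infty)$, and they tend to $1$ at infinity. At zero, $\Gamma_C(\sigma)\sim\sigma$, $K_C(\lambda)\to1/C$ for $C<\infty$, and $K_\infty(\lambda)\sim e\lambda$.
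\end{proposition}

In particular, when $n,m=o(k)$,
\[
\ID\sim\frac{4n^2m\,\eps^4}{C(2n+m)k}\quad\text{for }\PDb\text{ with }C<\infty,\qquad\qquad
\ID\sim\frac{4e\,n^2m\,\eps^4}{k^2}\quad\text{for }\PD .
\]

\subsection{Smooth densities}

Put $\gamma=4+d/\beta$. Letting $f$ range over random functions on $[0,1]^d$ with $\E\|f\|_2^2<\infty$, define
\[
\mathcal H(a)=\inf\big\{\|\E f\otimes f\|_2^2:\ [f]_\beta\le1,\ \E\|f\|_1\ge a\big\},\qquad
\kappa=\lim_{a\to0}a^{-\gamma}\mathcal H(a).
\]
We show that the limit exists and lies in $(0,\infty)$. It depends only on $\beta$ and $d$. Let
\[
\IH=2\kappa\,C^{-d/\beta}\,n\bar m\,\eps^{\gamma}.
\]

\begin{theorem}\label{thm:H}
If $\eps\to0$ and $n=o(\eps^{-2-d/\beta})$, then for arbitrary $m$,
\[
\Phi\Big(-\sqrt{(1+t)^{d/\beta}\IH}\Big)-o(1)\le\err(n,m,\eps,\PH)\le\Phi(-\sqrt{\IH})+o(1).
\]
In particular, $\err=\Phi(-\sqrt{\IH})+o(1)$ if also $m=o(n)$.
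\end{theorem}

It remains to consider $n\gtrsim\eps^{-2-d/\beta}$, where the densities can be estimated. If moreover $m\eps^2\to\infty$, the error vanishes by \eqref{eq:GP}. For the remaining range let
\[
\mathsf R(n,\eps)=\inf_\pi\E\int\widehat\delta^{\,2}/\widehat\mu .
\]
Here $\pi$ ranges over priors on $\eps$-separated pairs in $\PH$, and $\widehat\delta,\widehat\mu$ are the posterior means given $X$ and $Y$. This is the best expected gain $V$ under the least favorable prior.

\begin{theorem}\label{thm:corner}
If $\eps\to0$, $n\gtrsim\eps^{-2-d/\beta}$ and $m=O(\eps^{-2})$, then for every fixed $\eta\in(0,1)$,
\[
\Phi(-\sqrt{m\mathsf R_+})-o(1)\le\err(n,m,\eps,\PH)\le\Phi(-\sqrt{m\mathsf R_-})+o(1),
\]
where $\mathsf R_\pm=\mathsf R((1\pm\eta)n,(1\pm\eta)\eps)$.
\end{theorem}

\subsection{Sample complexity of likelihood-free hypothesis testing}

Both $\IG$ and $\ID$ satisfy $I(cn,cm)\ge cI(n,m)$ for $c\ge1$. This gives the following sharp form of \eqref{eq:GP}.

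\begin{corollary}
Fix $\alpha\in(0,1/2)$ and $\eta\in(0,1)$. In the limits of Theorems~\ref{thm:G} and~\ref{thm:D}, the following eventually holds for all $(n,m)$. If $I(n,m)\ge z_\alpha^2$, then error $\alpha$ is achievable with sample sizes $(1+\eta)(n,m)$. If $I(n,m)\le z_\alpha^2$, then it is not achievable with sample sizes $(1-\eta)(n,m)$.
\end{corollary}

\begin{table}[ht]
\centering
\caption{The boundary of the region where error $\alpha$ is achievable.}
\renewcommand{\arraystretch}{1.5}
\begin{tabular}{c|c|c}
 & $\eps^{-2}\ll m\ll n$ & $m\gg n$\\ \hline\hline
$\PG$ & $nm\sim z_\alpha^2D/(2\rho^4)$ & $n^2\sim z_\alpha^2D/(2^{2+1/s}\rho^4)$\\ \hline
$\PDb,\ \PD$ & $nm\,K_C(2n/k)\sim z_\alpha^2k/(2\eps^4)$ & $n^2K_C(m/k)\sim z_\alpha^2k/(4\eps^4)$\\ \hline
$\PH$ & $nm\sim z_\alpha^2(C/\eps)^{d/\beta}/(2\kappa\eps^4)$ & $n^2$ known within a factor $2^{d/\beta}$
\end{tabular}
\end{table}

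\section{Sketch proof of main results}\label{sec:sketch}

It suffices to argue along an arbitrary sequence of problems. Passing to a subsequence, we assume that every quantity of interest converges in $[0,\infty]$. Implied constants may depend on these limits and on a small slack parameter $\eta$, which is sent to zero last. The constant in $O(\eta)$ does not depend on $\eta$.

In Theorems~\ref{thm:G}--\ref{thm:H} we may also assume that $I\asymp1$. Indeed, the error is at most $1/2$ and is monotone in $(n,m)$. By Propositions~\ref{prop:G} and~\ref{prop:D}, doubling $n$ or $m$ changes $I$ by a bounded factor. If $I\to\infty$, halve $m$ until $I$ is a large constant. If $I\to0$, keep doubling the smaller of $n,m$ until $I$ is a small constant. Both operations preserve the hypothesis of Theorem~\ref{thm:H}. When $I\asymp1$, we have $m\gtrsim\eps^{-2}$ and $n\eps^2\to\infty$.

Multiplying $n$ and $m$ by $1+o(1)$ does not change the limit of $I$. In Theorems~\ref{thm:D} and~\ref{thm:H} we therefore use Poisson sample sizes where convenient.

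\subsection{Upper bounds}

Suppose that $T-\E T$ is, up to $o_P(1)$, a sum of independent centered terms with total variance $\mathsf v$ whose fourth moments sum to $o(1)$. By Lyapunov's theorem, or by Chebyshev's inequality if $\mathsf v\to0$,
\begin{equation}\label{eq:clt}
\E T\gtrsim1\ \text{ and }\ (\E T)^2\ge(I-o(1))\,\mathsf v\quad\Longrightarrow\quad\PP(T\le0)\le\Phi(-\sqrt I)+o(1).
\end{equation}
Both conditions follow from $2\E T-\mathsf v\ge I-o(1)$ with $I>0$. The left side of this inequality is concave in the statistic, so good statistics can be found by duality.

\begin{lemma}\label{lem:minimax}
Let $F(w,\pi)$ be real-valued, concave in $w$ and affine in $\pi$, on a product of convex sets. Suppose that no $w$ has $\inf_\pi F(w,\pi)\ge c$. Then for any countable family of $w$'s there is a sequence $\pi_l$ with $\limsup_lF(w,\pi_l)\le c$ for every $w$ in the family.
\end{lemma}

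\begin{proof}
List the family as $w^1,w^2,\dots$. Suppose that the convex set $\{(F(w^i,\pi))_{i\le l}\}$ misses $(-\infty,c)^l$. A separating hyperplane and concavity then give a convex combination $w$ of $w^1,\dots,w^l$ with $\inf_\pi F(w,\pi)\ge c$, which is excluded. So some $\pi_l$ has $F(w^i,\pi_l)<c$ for all $i\le l$.
\end{proof}

\begin{lemma}\label{lem:linear}
Let $m=o(n)$, $\|f\|_\infty\to0$ and $m\int f^2\mu=O(1)$. If $mV(f)\to\infty$, both errors of the linear test based on $f$ vanish. If $mV(f)\ge I-o(1)$ with $I>0$, and $m\int f^2|\delta|\to0$, both errors are at most $\Phi(-\sqrt I)+o(1)$.
\end{lemma}

\begin{proof}
The threshold for $\sum_jf(Z_j)$ has mean $m\int f\mu$ and variance $O(m/n')\to0$. Under $H_0$ and $H_1$, the variable $\sum_jf(Z_j)-m\int f\mu$ has mean $\pm m\int f\delta$ and variance at most $m\int f^2(\mu+|\delta|)$. Apply Chebyshev's inequality in the first case and \eqref{eq:clt} in the second.
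\end{proof}

\subsection{Lower bounds}\label{sec:lower}

We put a product prior on $H_0$ and its image under $\tau$ on $H_1$. It is enough that the prior satisfies the constraints with probability $1-o(1)$.

\begin{lemma}\label{lem:lower}
Let $\PP=\otimes_i\PP_i$, let $\tau$ act on each factor, and put $g_i=(d\PP_i-d\tau\PP_i)/(d\PP_i+d\tau\PP_i)$. Suppose that, under $\PP$, $\limsup\sum_i\E g_i^2\le I<\infty$ and $\sum_i\E g_i^4\to0$. Then every test of $\PP$ against $\tau\PP$ has average error at least $\Phi(-\sqrt I)-o(1)$.
\end{lemma}

\begin{proof}
The function $g_i$ is odd, and $\PP_i$ has density $1+g_i$ with respect to a $\tau$-invariant law. Hence $\E g_i=\E g_i^2$. The log-likelihood ratio is $2\sum_i\artanh g_i$. It equals $2\sum_ig_i+o_P(1)$, because $\sum_i\E|g_i|^3\to0$. If $\sum_i\E g_i^2\to I'$, it therefore converges in law to $\mathcal N(2I',4I')$. By symmetry the Bayes error tends to $\Phi(-\sqrt{I'})$. This includes the case $I'=0$, where the likelihood ratio tends to one.
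\end{proof}

For the discrete and smooth classes our priors have $k\to\infty$ independent cells, and they produce nonnegative $p,q$ that are not exactly normalized. The data are Poisson processes with intensities $np,nq,mp$. In each construction Chebyshev's inequality gives, for some $c>0$,
\begin{equation}\label{eq:mass}
\textstyle\int p=1+O_P((k\wedge M)^{-1/2}),\qquad\int\delta=o_P(\eps),\qquad\|\delta\|_1\ge(1+c-o_P(1))\eps .
\end{equation}
The normalized pair is then $\eps$-separated with probability $1-o(1)$. After multiplying the intensities by $1+(k\wedge n\wedge m)^{-1/3}$, the processes contain at least $n,n,m$ points with probability $1-o(1)$. A lower bound in this Poisson model is thus a lower bound on $\err$, provided that the class constraints hold with some room to spare.

\section{Open problems}\label{sec:open}

For ellipsoids, the constant changes as $m/n$ goes from zero to infinity. The factor $(1+t)^{d/\beta}$ in Theorem~\ref{thm:H} leaves room for the same effect.

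\begin{problem}
Find the exact error for $\PH$ when $m\gtrsim n$, and the limit of $\eps^{-2}\mathsf R(n,\eps)$ when $n\eps^{2+d/\beta}$ converges.
\end{problem}

Our results concern error probabilities that are bounded away from zero.

\begin{problem}
Find the sharp constants in the high-confidence sample complexities of \cite{GHP}.
\end{problem}

\appendix

\section{Proof of achievability in Theorems \ref{thm:G}, \ref{thm:D} and \ref{thm:H}}

Lemmas~\ref{lem:fourth}--\ref{lem:kernel} are stated where they are first used, and proved in Appendix~\ref{app:aux}.

\subsection{The class $\PG$}\label{app:Gup}

\textbf{The convex program.} Let $a=1/(2n)$. With $v_j=\delta_j^2$ and $w_j=\delta_j\mu_j$, problem \eqref{eq:IG} minimizes $\sum_jf(v_j,w_j)$, where
\begin{equation}\label{eq:prog}
f(v,w)=\frac{m(v+w)^2+2nw^2}{v+a},\qquad\sum_jv_j\ge\rho^2,\qquad\sum_jj^{2s}\frac{(v_j\pm w_j)^2}{v_j}\le C.
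\end{equation}
Each $(v_j,w_j)$ ranges over the cone $\{v>0\}\cup\{(0,0)\}$, and $0/0=0$. The value is a convex function of $\rho^2$, and it stays bounded when $\rho$ is doubled. So multiplying $\rho$ by $1+O(\eta)$ changes it by $O(\eta)$.

Let $J=\lceil(C/(\eta\rho^2))^{1/(2s)}\rceil$ and $\rho_1^2=(1-\eta)\rho^2$. Every $\eps$-separated pair has $\delta\in\mathcal E$, hence $\sum_{j\le J}\delta_j^2\ge\rho_1^2$. From now on sums run over $j\le J$. Let $(v_j,w_j)$ solve \eqref{eq:prog} on these coordinates, with $\rho_1$ in place of $\rho$. Its value is $I_1\ge\IG-O(\eta)$.

Let $\xi_0,\xi_\pm\ge0$ be Lagrange multipliers for the three constraints. By the construction in Appendix~\ref{app:propG}, the program remains feasible, with value $O(1)$, when $\rho_1^2$ is doubled and $C$ is halved. Its value is $0$ when $\rho_1=0$. Hence multipliers exist, and the subgradient inequality gives
\begin{equation}\label{eq:mult}
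I_1\le\xi_0\rho_1^2\lesssim1,\qquad\xi_\pm\lesssim1 .
\end{equation}
Put
\[
c_j=\frac{m(v_j+w_j)}{v_j+a},\qquad c_j'=\frac{2nw_j}{v_j+a},\qquad\varsigma_j=\frac{c_j^2}m+\frac{c_j'^2}{2n}.
\]
The tangent plane of $f$ at $(v_j,w_j)$ is $2c_j(v+w)+2c_j'w-\varsigma_j(v+a)$. The solution still minimizes the Lagrangian when $f$ is replaced by these planes. Up to a constant the resulting function is homogeneous, so its homogeneous part has minimum zero. That is, for all real $\delta,\mu$,
\begin{equation}\label{eq:psd}
2c_j\delta(\mu+\delta)+2c_j'\delta\mu-(\varsigma_j+\xi_0)\delta^2+j^{2s}\big(\xi_+(\mu+\delta)^2+\xi_-(\mu-\delta)^2\big)\ge0,
\end{equation}
with equality at the solution, and
\begin{equation}\label{eq:dual}
I_1=\xi_0\rho_1^2-(\xi_++\xi_-)C-a\sum_j\varsigma_j .
\end{equation}

\textbf{Size of the weights.} We claim that
\begin{equation}\label{eq:size}
\varsigma_j\lesssim\rho^{-2},\qquad|c_j|\lesssim\rho^{-2},\qquad(c_j+c_j')^2\lesssim j^{2s}\rho^{-2}.
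\end{equation}
We may assume $v_j>0$. Equality in \eqref{eq:psd} gives $\varsigma_j(v_j+2a)\le\xi_0v_j$, which implies the first bound. Also $\varsigma_j(v_j+a)=f(v_j,w_j)\ge\bar mv_j^2/(v_j+a)$. Together these give $\bar mv_j/(v_j+a)\le\xi_0$, and then
\[
\min\{c_j^2,c_j'^2\}\le\bar m\varsigma_j\le\xi_0^2 .
\]
Thus $|c_j|\le|c_j+c_j'|+\xi_0$. Let $b_j=j^{2s}(\xi_++\xi_-)$, so that $b_j\lesssim j^{2s}\lesssim\rho^{-2}$. The determinant of the quadratic form \eqref{eq:psd} is nonnegative, so $(c_j+c_j')^2\le4b_j|c_j|+4b_j^2$. The last two inequalities for $c_j$ give the rest of \eqref{eq:size}.

\textbf{The test.} In terms of the sample means let $U=(\bar X-\bar Y)/2$ and $S=(\bar X+\bar Y)/2$. Under $H_0$ the vectors $U,S,\bar Z$ are independent and Gaussian, with means $\delta,\mu,\mu+\delta$ and coordinate variances $a,a,1/m$. We use the odd statistic
\[
T=\sum_jU_j(c_j\bar Z_j+c_j'S_j).
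\]
Given $U$, it is normal with mean $A=\sum_jU_j(c_j\delta_j+(c_j+c_j')\mu_j)$ and variance $B=\sum_j\varsigma_jU_j^2$.

Let $\Theta=\sum_j\delta_j^2/\rho_1^2\ge1$. Summing \eqref{eq:psd} and using \eqref{eq:dual} and \eqref{eq:mult}, we get $\E(2A-B)\ge I_1\Theta$. By \eqref{eq:size}, $\mu\in\mathcal E$ and $a\sum_j\varsigma_j\le I_1$,
\[
\var A=a\sum_j\big(c_j\delta_j+(c_j+c_j')\mu_j\big)^2\lesssim\frac{a\Theta}{\rho^2},\qquad
\var B=\sum_j\varsigma_j^2(2a^2+4a\delta_j^2)\lesssim\frac{a\Theta}{\rho^2}.
\]
Since $a/\rho^2\to0$, we have $2A-B\ge I_1-o_P(1)$. Therefore $\PP(T\le0)=\E\,\Phi(-A/\sqrt B)\le\Phi(-\sqrt{I_1})+o(1)$. \qed

\subsection{The classes $\PDb$ and $\PD$ when $\sigma\to0$}\label{app:Dup}

\textbf{Scales.} Put $\Lambda=\lambda\vee1$, $\bar u=\lambda u/\Lambda$, and
\begin{equation}\label{eq:Xi}
\Xi=\bar m\eps^2\sigma=k\omega\lambda^2\eps^4=kt\sigma^2 .
\end{equation}
Let $h=1$ if $C<\infty$, and $h=\lambda\wedge1$ if $C=\infty$. By Proposition~\ref{prop:D}, $\ID\sim\Xi K_C(\lambda)$ and $K_C(\lambda)\asymp h$. Hence $\Xi h\asymp1$. Also $hk\to\infty$, and $hu\lesssim1+\bar u$ for $u\le C$.

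\textbf{Weights.} Call $(w_j)_{j\ge0}$ \emph{admissible} if $w_j\asymp\Lambda/(\Lambda+j)$ and $|w_{j+1}-w_j|\lesssim w_j/(j+1)$. Write
\[
A(u)=\sum_jw_j\poi_j(\lambda u),\qquad B(u)=\sum_jw_j^2\poi_j(\lambda u).
\]
For a law of $(u,x)$ write $a_j=\E[x^2\poi_j(\lambda u)]$ and $b_j=\E[u^2\poi_j(\lambda u)]$. Let $\bar\Pi_C$ be defined like $\Pi_C$, but allowing $0\le u\le C$.

\begin{lemma}\label{lem:fourth}
Let $(\xi_a,\xi_a')$ be independent centered pairs bounded by $2$. Suppose that $\sum_a\E|\xi_a|\lesssim b$ and $\sum_a\E|\xi_a'|\lesssim tb$, where $t\le1$. If $|c_{aa'}|\le1$, then
\[
\E\Big(\sum_{a\ne a'}c_{aa'}\xi_a\xi_{a'}'\Big)^4\lesssim tb^2(1+b+tb^2).
\]
The same bound holds for the double Wiener--It\^o integral of $c(v,v')\xi(v)\xi'(v')$ with respect to a Poisson process, if $c,\xi,\xi'$ are bounded, $\int|\xi|\lesssim b$ and $\int|\xi'|\lesssim tb$ under its intensity.
\end{lemma}

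\begin{lemma}\label{lem:weights}
Let $\lambda\to\lambda_0\in[0,\infty]$ and $\eta>0$. Eventually the following hold.
\begin{enumerate}
\item[(i)] There are admissible weights with $(\E[x^2A(u)])^2\ge(1-\eta)K_C(\lambda)\,\E[u^2B(u)]$ for every law in $\bar\Pi_C$.
\item[(ii)] There is $\pi\in\Pi_C$ with $\mathcal J_\lambda(\pi)\le(1+\eta)K_C(\lambda)$ and $a_j\lesssim hb_j$ for all $j$. Under $\pi$, the variables $|x|$ and $\bar u$ are bounded, and each of $u$, $C-u$, $\PP(x=0\mid u)$ and $\E|x|-1$ is bounded away from zero.
\end{enumerate}
\end{lemma}

\textbf{The test.} We work under $H_0$. The pooled distribution is $r=\mu+t\delta$. Put $u_i=kr_i$, $x_i=k\delta_i/\eps$ and $z_i=\delta_i/r_i$, with $z_i=0$ if $r_i=0$. After symmetrizing $x$, the empirical law of the pairs $(u_i,x_i)$ lies in $\bar\Pi_C$. We denote its expectation by $\bar\E$.

The pooled counts $N_i\sim\Poi(\lambda u_i)$ are independent. Given $N_i$, the labels at symbol $i$ are i.i.d.\ with law $(1+z_i(e_1+e_2))\nu$, where $\nu=(\frac{1-t}2,\frac{1-t}2,t)$. With the weights of Lemma~\ref{lem:weights}(i) we use
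\[
T=\sum_iT_i,\qquad T_i=h\eps^2w_{N_i-2}\sum_{a\ne b:\ y_a=y_b=i}e_1(L_a)e_2(L_b),
\]
where $T_i=0$ if $N_i<2$.

\textbf{Moments at one symbol.} Drop the index $i$. Since $p,q\ge0$, we have $|z|\le1/(1-t)$. So $\varrho=(1-t)(1+|z|)\le2$. Under the label law,
\[
\E e_1=(1-t)z,\quad\E e_2=-\E e_1e_2=t(1-t)z,\quad\E e_1^2=\E|e_1|\le\varrho,\quad\E e_2^2\le t\varrho,\quad\E|e_2|\le2t\varrho .
\]
In particular $\operatorname{cov}(e_1,e_2)^2\le4\omega z^2$. We average over $N$ using $\E[N_{(l)}\varphi(N)]=(\lambda u)^l\,\E\varphi(N+l)$ and $\E w_{N+l}^j\asymp(1+\bar u)^{-j}$, for fixed $j,l$. The mean is
\[
\mm_i:=\E T_i=h\eps^2\omega z^2(\lambda u)^2A(u)=\frac{\Xi h}k\,x^2A(u)\asymp\frac{x^2}{k(1+\bar u)}.
\]

Write each of $e_1,e_2$ as its mean plus a centered part. This splits $T_i$ as $T_i^{(0)}+T_i^{(1)}+T_i^{(2)}$, according to the number of centered factors. Let
\[
\zeta_i=\frac{h\eps^2\lambda u\varrho}{1+\bar u}=\frac{h\sigma(u+\eps|x|)}{1+\bar u}.
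\]
We have $T_i^{(0)}=h\eps^2\omega z^2\varphi(N)$ with $\varphi(N)=w_{N-2}N_{(2)}$, and admissibility gives $|\varphi(N+1)-\varphi(N)|\lesssim Nw_N$. The Poisson Poincar\'e inequality states that $\var\varphi(N)\le\lambda u\,\E(\varphi(N+1)-\varphi(N))^2$. Moreover $\omega z^2\le\varrho$, and
\[
\E[(T_i^{(1)})^2\mid N]\lesssim h^2\eps^4w_{N-2}^2N(N-1)^2\,\omega z^2\varrho .
\]
Together these give
\begin{equation}\label{eq:v01}
\var\big(T_i^{(0)}+T_i^{(1)}\big)\lesssim h^2\eps^4\omega z^2\varrho\,\frac{(\lambda u)^2(1+\lambda u)}{(1+\bar u)^2}\lesssim\mm_i(\eps^2+\zeta_i).
\end{equation}
Given $N$, the double sum in $T_i^{(2)}$ has variance $N_{(2)}(\var e_1\var e_2+\operatorname{cov}(e_1,e_2)^2)$. Hence
\begin{equation}\label{eq:v2}
\E(T_i^{(2)})^2\le\frac{\Xi h^2}kB(u)\big((u+\eps|x|)^2+4\eps^2x^2\big)\lesssim t\zeta_i^2 .
\end{equation}
Finally, Lemma~\ref{lem:fourth} with $b=N\varrho$, applied on $\{N\ge2\}$, gives
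\begin{equation}\label{eq:v4}
\E(T_i^{(2)})^4\lesssim t\zeta_i^2\,(\eps^4+\eps^2\zeta_i+t\zeta_i^2).
\end{equation}

\textbf{Summing over symbols.} Let $\mm=\sum_i\mm_i$. By Cauchy--Schwarz, $\mm\gtrsim1$. From \eqref{eq:Xi} and $\Xi h\asymp1$,
\[
t\zeta_i^2\lesssim\frac{hu_i^2}{k(1+\bar u_i)^2}+\eps^2\mm_i\lesssim\min\Big\{\frac{u_i}k,\frac1{hk}\Big\}+\eps^2\mm_i .
\]
So $\sum_it\zeta_i^2\lesssim1+\eps^2\mm$ and $\max_it\zeta_i^2=o(\mm)$. If $t\le1/2$, then $|z_i|\le2$ and $\zeta_i\lesssim\sigma$. In all cases, therefore, $\max_i\zeta_i=o(\sqrt\mm)$.

If $\mm\to\infty$, then $\var T=o(\mm^2)$ and the error vanishes. If $\mm$ is bounded, then \eqref{eq:v01} and \eqref{eq:v4} sum to $o(1)$. By Cauchy--Schwarz, \eqref{eq:v2} sums to at most $\Xi h^2\bar\E[u^2B]+o(1)$. Since $\mm=\Xi h\,\bar\E[x^2A]$, Lemma~\ref{lem:weights}(i) shows that \eqref{eq:clt} applies with $I=(1-\eta)\ID$. \qed

\subsection{The classes $\PDb$ and $\PD$ when $\sigma\to\sigma_0>0$}\label{app:Dup2}

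Now $\lambda\to\infty$, $m=o(n)$, $m\eps^2\asymp1$ and $\ID\sim m\eps^2\Gamma_C(\sigma)$. Since $\Gamma_C$ tends to one, the case $\sigma_0=\infty$ follows from the case $\sigma_0<\infty$ by discarding simulated data. So let $\sigma_0<\infty$.

Let $\mathcal F$ consist of the functions of $v=(u,y)\in[0,\infty)\times\mathbb R$ that are odd in $y$ and are Lipschitz functions of $v/(1+|v|)$. Each $\phi\in\mathcal F$ is bounded and satisfies
\begin{equation}\label{eq:lip}
|\phi(v)-\phi(v')|\lesssim\frac{|v-v'|}{1+|v|}.
\end{equation}
Put $g_\phi(u,x)=\E[2x\phi(u,y)-u\phi(u,y)^2]$, where $y=\sqrt{\sigma_0}\,x+\sqrt u\,\xi$. This function is even in $x$.

\begin{lemma}\label{lem:phi}
For every $\eta>0$ there are $\phi\in\mathcal F$ and $c>0$ such that $\E g_\phi\ge\max\{\Gamma_C(\sigma_0)-\eta,\ c\,\E|x|-1\}$ for every law in $\bar\Pi_C$.
\end{lemma}

Let $u_i=k\mu_i$ and $x_i=k\delta_i/\eps$, with empirical mean $\bar\E$. From the Poissonized training counts $X_i,Y_i$ form
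\[
\widehat v_i=\Big(\frac k{2n}(X_i+Y_i),\ \sqrt{\frac k{2n}}\,(X_i-Y_i)\Big),\qquad f(i)=\eps\phi(\widehat v_i).
\]
Then $\eps^{-2}V(f)=\frac1k\sum_iW_i$, where $W_i=2x_i\phi(\widehat v_i)-u_i\phi(\widehat v_i)^2$.

The vector $\widehat v_i$ has mean $v_i=(u_i,\sqrt\sigma x_i)$ and variance $O(u_i)$. By \eqref{eq:lip}, $W_i$ is within $O(\sqrt{u_i})$ in $L^2$ of $2x_i\phi(v_i)-u_i\phi(v_i)^2$. Hence $\eps^{-2}V(f)$ has variance $O(1/k)$. The same estimate holds in the Gaussian model, so
\[
|\E W_i-g_\phi(u_i,x_i)|\lesssim\sqrt{u_i}+o(|x_i|).
\]
Fix $R$. Where $u_i+|x_i|>R$, this is $O(R^{-1/2}+o(1))(u_i+|x_i|)$. Where $u_i+|x_i|\le R$, the difference tends to zero uniformly, by the central limit theorem and $n/k\to\infty$. As $R$ is arbitrary,
\[
\eps^{-2}V(f)=\bar\E g_\phi+o_P(\bar\E|x|).
\]
If $\bar\E|x|\to\infty$, then $mV(f)\to\infty$. Otherwise $m\int f^2|\delta|=O(\eps)$ and $mV(f)\ge\ID-O(\eta)-o_P(1)$. Lemma~\ref{lem:linear} finishes the proof. \qed

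\subsection{The class $\PH$}\label{app:Hup}

\begin{lemma}\label{lem:kernel}
The limit $\kappa$ exists and lies in $(0,\infty)$. For every $\eta>0$ and all small enough $a>0$ the following hold.
\begin{enumerate}
\item[(i)] There is a bounded positive semidefinite kernel $H_0$ on $[0,1]^d$ such that, whenever $[f]_\beta\le1$,
\[
2\langle f,H_0f\rangle-\|H_0\|_2^2\ge\kappa a^\gamma\big(\gamma\|f\|_1/a-(\gamma-1+\eta)\big).
\]
\item[(ii)] There is a symmetric random function $f$ on $[0,1]^d$ with $\PP(f=0)>0$, $\E\|f\|_1\ge(1-\eta)a$ and $\|\E f\otimes f\|_2^2\le(1+\eta)\kappa a^\gamma$. If arbitrary realizations of $f$ are placed on the cubes of the integer lattice, the resulting function has $[\,\cdot\,]_\beta\le1+\eta$, and its derivatives of order at most $\underline\beta$ are bounded by one.
\end{enumerate}
\end{lemma}

\textbf{The kernel.} The class is equicontinuous. So histograms on a fixed fine grid, built from $o(n)$ reserved points of $X$ and $Y$, give a function $u$ such that
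\[
p\vee q+\eta\le u\le p\vee q+2\eta
\]
with probability $1-o(1)$. We take $u$ constant on the grid cubes and symmetric in the two samples, and we condition on such a $u$.

Divide each grid cube into equal cells of side $\ell$. Choose $\ell$ so that $b=aC\ell^\beta/\eps$ satisfies $b^{\gamma-1}=(1+o(1))u^2$ on that cube. There are $k\asymp\eps^{-d/\beta}$ cells in total. Define $\lambda,\sigma$ from this $k$ by \eqref{eq:ID}. Then $\sigma\to0$ and $kt\sigma^2\asymp1$.

Let $H$ vanish between different cells. On the cell with corner $y_0$ let
\[
H(y,y')=u^{-2}(C\ell^\beta)^2H_0\Big(\frac{y-y_0}\ell,\frac{y'-y_0}\ell\Big).
\]
This kernel is positive semidefinite, with $\|H\|_\infty\lesssim\eps^2$ and operator norm $O(\eps^2/k)$. Apply Lemma~\ref{lem:kernel}(i) to $f=\delta(y_0+\ell\,\cdot)/(C\ell^\beta)$ and sum over the cells. This gives
\begin{equation}\label{eq:Hgain}
2\langle\delta,H\delta\rangle-\iint H^2\,u\otimes u\ge\kappa C^{-d/\beta}\eps^\gamma\Big((\gamma-o(1))\frac{\|\delta\|_1}\eps-(\gamma-1+\eta+o(1))\int u^{2/(\gamma-1)}\Big).
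\end{equation}

\textbf{Moments.} We use the statistic \eqref{eq:T} and work under the null hypothesis. The intensity of the pooled process, weighted by $e_1$, $e_2$ and $e_1e_2$, is $M(1-t)\delta$, $Mt(1-t)\delta$ and $-Mt(1-t)\delta$. Weighted by $e_1^2$ and $e_2^2$, it is at most $M(1-t)u$ and $Mt(1-t)u$. Note that $M^2\omega=2n\bar m$. In the Wiener--It\^o expansion $T=\mm+T^{(1)}+T^{(2)}$ we therefore have
\begin{align*}
\mm&=2n\bar m\langle\delta,H\delta\rangle,\\
\var T^{(1)}&\lesssim n^2\bar m\|H\delta\|_2^2\lesssim\sigma\mm,\\
\var T^{(2)}&\le2n\bar m\iint H^2\,(u\otimes u+\|\delta\|_\infty^2)=O(1).
\end{align*}
The second line uses that $H$ is positive semidefinite. The term $T^{(2)}$ is a sum of independent contributions of the cells. By Lemma~\ref{lem:fourth}, with $\sigma/\eps^2$ in the role of $b$, their fourth moments sum to $O(kt\sigma^2(\eps^4+\eps^2\sigma+t\sigma^2))=o(1)$.

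If $\mm\to\infty$, the error vanishes by Chebyshev's inequality. Otherwise \eqref{eq:Hgain} gives $\|\delta\|_1=O(\eps)$, and so $\|\delta\|_\infty\to0$. Then $\int u\le1+2\eta+o(1)$. Since $2/(\gamma-1)<1$, Jensen's inequality gives the same bound for $\int u^{2/(\gamma-1)}$. Hence $2\mm-\var T^{(2)}\ge(1-O(\eta))\IH-o(1)$, and \eqref{eq:clt} applies. \qed

\section{Lower bounds of Theorems \ref{thm:G}, \ref{thm:D} and \ref{thm:H}}

\subsection{The class $\PG$}

\textbf{Adversarial construction.} Solve \eqref{eq:IG} with $(1+\eta)^2\rho$ in place of $\rho$. The value is $\IG+O(\eta)$. By scaling down and by clipping $\mu$, we may assume that $\|\delta\|_2=(1+\eta)^2\rho$ and $|\mu_j|\le|\delta_j|$.

Choose integers $L\to\infty$ with $L^{2s}\rho^2\to0$. Average the variables $(v_j,w_j)$ of \eqref{eq:prog} over consecutive blocks of length $L$. By convexity, neither the objective nor any block sum of $(\mu_j\pm\delta_j)^2$ increases. Before averaging,
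\[
\sum_j(j+L)^{2s}(\mu_j\pm\delta_j)^2\le C+o(1),
\]
because $\|\mu\pm\delta\|_2\lesssim\rho$. After averaging we therefore have $\sum_j\bar\jmath^{\,2s}(\mu_j\pm\delta_j)^2\le C+o(1)$, where $\bar\jmath$ is the last index of the block containing $j$.

Divide the averaged pair by $1+\eta$ and call the result $(\mu,\delta)$. The terms $f_j$ of its objective sum to at most $\IG+O(\eta)$, and each is $O(1/L)$. The prior multiplies $(\mu_j,\delta_j)$ by independent standard normal variables. The sums $\sum_j\delta_j^2$ and $\sum_j\bar\jmath^{\,2s}(\mu_j\pm\delta_j)^2$ have equal terms within blocks, so under the prior their relative variances are at most $2/L$. Hence the constraints hold with probability $1-o(1)$.

\textbf{The likelihood ratio.} Fix a coordinate $j$. In the notation of Appendix~\ref{app:Gup}, put
\[
y_0=\sqrt{2n}\,U_j,\quad y_1=(\sqrt{2n}\,S_j,\sqrt m\,\bar Z_j),\qquad x_0=\sqrt{2n}\,\delta_j,\quad x_1=\big(\sqrt{2n}\,\mu_j,\sqrt m(\mu_j+\delta_j)\big).
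\]
Then $y=(y_0,y_1)\sim\mathcal N(0,\mathrm{Id}_3+xx^\top)$ with $x=(x_0,x_1)$, and $\tau$ flips the sign of $y_0$. So $g_j=\tanh\ell_j$, where
\[
\ell_j=\frac{x_0y_0\langle x_1,y_1\rangle}{1+|x|^2}.
\]
Since $\ell_j$ is odd,
\[
\E g_j^2\le\E g_j\ell_j=\E\ell_j=\frac{x_0^2|x_1|^2}{1+|x|^2}\le f_j .
\]
Gaussian moment bounds give
\[
\E\ell_j^4\lesssim\Big(\frac{x_0^2|x_1|^2(1+x_0^2)(1+|x_1|^2)}{(1+|x|^2)^2}\Big)^2=\big(\E\ell_j(1+\E\ell_j)\big)^2\lesssim f_j^2 .
\]
Thus Lemma~\ref{lem:lower} applies with $I=\IG+O(\eta)$. \qed

\subsection{Priors with independent cells}

The next result serves both the discrete and the smooth classes. The sample space consists of $k$ copies of a probability space $\Omega$, each of mass $1/k$. Define $\lambda,\sigma,\Xi$ by \eqref{eq:ID} and \eqref{eq:Xi}. On each copy draw independently a number $u$ and a function $x$ on $\Omega$, and set the densities to
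\begin{equation}\label{eq:cell}
p=u+(1-t)\eps x,\qquad q=u-(1+t)\eps x .
\end{equation}
The coefficients are chosen so that the pooled intensity $(n+m)p+nq=Mu$ does not involve $x$. Write $a_j=\E[\|x\|_\infty^2\poi_j(\lambda u)]$ and $b_j=\E[u^2\poi_j(\lambda u)]$.

\begin{proposition}\label{prop:cell}
Suppose that $\sigma\to0$, that $x$ is symmetric given $u$, and that
\[
\PP(x=0\mid u)\gtrsim1,\qquad\|x\|_\infty\lesssim1\lesssim u,\qquad\lambda u\lesssim\lambda\vee1,\qquad\Xi a_j\lesssim b_j .
\]
Then Lemma~\ref{lem:lower} applies with $I=\limsup\,\Xi\sum_j\|\E[x\otimes x\,\poi_j(\lambda u)]\|_2^2/b_j$.
\end{proposition}

\begin{proof}
Consider one cell, containing $N$ pooled points. Let $\QQ$ be the $\tau$-invariant law under which $N$ has its true marginal, the positions are i.i.d.\ on $\Omega$, and the labels are i.i.d.\ from $\nu=(\frac{1-t}2,\frac{1-t}2,t)$. Put $z=\eps x/u$ and $e_+=e_1+e_2$. The density of the data with respect to $\QQ$ is
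\[
\mathcal L=\E_z\Big[\prod_{a\le N}\big(1+z(y_a)e_+(L_a)\big)\,\Big|\,N\Big].
\]
Let $\mathcal L_+$ and $\mathcal L_-$ be its even and odd parts. Then $\E g^2=\E_\QQ[\mathcal L_-^2/\mathcal L_+]$ and $\E g^4=\E_\QQ[\mathcal L_-^4/\mathcal L_+^3]$.

\emph{The even part.} The atom at $x=0$ gives $\mathcal L_+\gtrsim1$. Let $\Sigma=\sum_a(|e_1|+|e_2|)(L_a)$, which is even. Pair $z$ with $-z$ and use the inequality of arithmetic and geometric means. This gives $\mathcal L\ge1-O(\eps^2)\Sigma$. Therefore $1/\mathcal L_+\le1+O(\eps^2)\Sigma$.

\emph{The odd part.} Expand the product over subsets of the points. By symmetry only subsets of even size $l$ contribute, and different subsets give orthogonal terms. We have $\nu(e_+^2)=(1-t)(1+t)$ and $\nu(e_+\cdot(e_+\circ\tau))=-(1-t)^2$. So the odd part of a product of $l$ factors $e_+$ has second moment
\[
\tfrac12(1-t)^l\big((1+t)^l-(1-t)^l\big)\le t\,2^l(1-t)^l .
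\]
Write $\mathcal L_-=S+S'$, where $S$ collects the subsets of size two:
\[
S=\sum_{a\ne b}R_N(y_a,y_b)e_1(L_a)e_2(L_b),\qquad R_N=\E[z\otimes z\mid N].
\]
Let $\zeta_N=\E[\|z\|_\infty^2\mid N]\lesssim\eps^2$. For $N=j+2$, Bayes' rule gives
\[
\PP(N=j+2)\,N_{(2)}=\lambda^2b_j,\qquad R_N=\eps^2\,\E[x\otimes x\,\poi_j(\lambda u)]/b_j,\qquad\zeta_N=\eps^2a_j/b_j .
\]
Since $\E_\QQ[S^2\mid N]=\omega N_{(2)}\|R_N\|_2^2$, we get $\limsup k\,\E_\QQ S^2=I$.

\emph{The errors.} Let $D_N=\omega N_{(2)}\zeta_N^2$, and let $\vartheta=c\,\eps^2(1-t)$ for a large constant $c$. For $N\ge2$,
\begin{align*}
\E_\QQ[S'^2\mid N]&\lesssim D_N\,(e^{\vartheta(N-2)}-1),\\
\eps^2\,\E_\QQ[S^2\Sigma\mid N]&\lesssim D_N\,\eps^2(1+N(1-t)),\\
\E_\QQ[S^4\mid N]&\lesssim D_N\,\eps^4(1+N(1-t))^2 .
\end{align*}
For the first bound, the coefficient of a subset of size $l$ is at most $\zeta_N\,O(\eps)^{l-2}$, and we sum over $l\ge4$. For the second, fix $a$ and split $S$ into the terms that involve $a$ and the rest. The former have second moment at most $2(N-1)\omega\zeta_N^2$. The latter are independent of $L_a$, and $\nu(|e_1|+|e_2|)\le3(1-t)$. The third bound is Lemma~\ref{lem:fourth}, applied conditionally on the positions.

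All three right-hand sides are $O(D_N(\eps^2+e^{\vartheta(N-2)}-1))$. Averaging over $N$ and multiplying by $k$, we obtain a constant times
\[
\Xi\sum_j\frac{a_j^2}{b_j}(\eps^2+e^{\vartheta j}-1)\lesssim\eps^2+\E\exp\big(\lambda u(e^\vartheta-1)\big)-1 .
\]
This tends to zero, because $\vartheta\lambda u\lesssim\eps^2+\sigma$. Hence $\limsup k\E g^2\le I$. Finally, $|\mathcal L_-|\le\mathcal L_+$ gives $\E g^4\lesssim\E_\QQ\min\{\mathcal L_-^4,\mathcal L_-^2\}\lesssim\E_\QQ[S^4+S'^2]=o(1/k)$.
\end{proof}

\subsection{The classes $\PDb$ and $\PD$}

\textbf{The case $\sigma\to0$.} Let $\Omega$ be a point, and draw $(u,x)$ from the law of Lemma~\ref{lem:weights}(ii). The probabilities are the densities \eqref{eq:cell} divided by $k$. Since $\E u^2\lesssim1/(\lambda\wedge1)$, condition \eqref{eq:mass} holds. Since $C-u\gtrsim1$, the normalized pair lies in the class with probability $1-o(1)$. As $\Xi h\asymp1$, Proposition~\ref{prop:cell} applies, and $\Xi\mathcal J_\lambda(\pi)\le(1+\eta)\ID+o(1)$.

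\textbf{The case $\sigma\to\sigma_0>0$.} If $\sigma_0<\infty$, fix $\pi\in\Pi_C$ with $\E|x|>1$ and $\mathcal G_{\sigma_0}(\pi)\le\Gamma_C(\sigma_0)+\eta$. If $\sigma_0=\infty$, take $u=1$ and $x=\pm(1+\eta)$. Independently for each symbol, set its two probabilities to $(u\pm\eps x)/k$, and reveal $u$ to the statistician. Again \eqref{eq:mass} holds, and the class constraint holds with room to spare.

Let $X,Y,Z$ be the counts at one symbol, and put $z=\eps x/u$ and $b=mu/k$. Then $\eps^2b\asymp1/k$, and $Z\sim\Poi(b(1+z))$ given $(u,x)$. The likelihood of $Z$ relative to $\Poi(b)$ is $e^{A+B}$, where
\[
A=Z\artanh z-bz,\qquad B=\tfrac Z2\log(1-z^2).
\]
By the symmetry of the prior, applying $\tau$ amounts to replacing $A$ by $-A$. Let $\E'$ denote the posterior mean over $x$ given $(u,X,Y)$. Then
\[
g=\frac{\E'[e^B\sinh A]}{\E'[e^B\cosh A]}.
\]
Put $\Delta=\eps|Z-b|+\eps^2Z$. We have $|A|,|B|,|g|\lesssim\Delta$, and
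\[
g=\E'[z]\,(Z-b)+O(\Delta^2+\eps^3Z).
\]
This is Taylor's theorem when $\Delta\le1$, and it is trivial otherwise. Poisson moments give
\[
\E\Delta^4+\eps^6\E Z^2\lesssim\E\big[\eps^4(b+b^2)+\eps^8b^4\big]=o(1/k).
\]
Hence $k\E g^4\to0$ and $k\E g^2=m\eps^2\,\E[(\E'x)^2/u]+o(1)$.

If $\sigma_0=\infty$, the last expectation is at most $(1+\eta)^2$. If $\sigma_0<\infty$, let $\widehat y=(X-Y)\sqrt{k/(2n)}$. The likelihood of $x$ given $(u,X,Y)$ is proportional to
\[
(1+z)^X(1-z)^Y=\exp\Big(\frac{\sqrt{\sigma_0}\,x\widehat y}{u}-\frac{\sigma_0x^2}{2u}+o_P(1)\Big).
\]
Also $(u,\widehat y)$ converges in law to $(u,\sqrt{\sigma_0}\,x+\sqrt u\,\xi)$. Since $\pi$ has finite support, the expectation tends to $\mathcal G_{\sigma_0}(\pi)$. In both cases Lemma~\ref{lem:lower} applies with $I=\ID+O(\eta)$. \qed

\subsection{The class $\PH$}

Take $a$ and $f$ from Lemma~\ref{lem:kernel}(ii). Let $\Omega=[0,1]^d$, $u=1$ and $x=f/((1-2\eta)a)$, so that $\E\|x\|_1>1$. Tile the unit cube by $k=j^d$ rescaled copies of $\Omega$, where $j$ is the largest integer with
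\[
(1+t)(1+\eta)\,\eps j^\beta\le(1-\eta)(1-2\eta)\,aC .
\]
The functions \eqref{eq:cell} then satisfy $[p]_\beta,[q]_\beta\le(1-\eta)C$. They converge to the constant $1$, uniformly with their derivatives up to order $\underline\beta$. Condition \eqref{eq:mass} holds, and the normalized pair is in $\PH$ with probability $1-o(1)$. Moreover $\sigma\to0$ and $\Xi\asymp1$. Proposition~\ref{prop:cell} applies, and
\[
\Xi\,\|\E x\otimes x\|_2^2\le(1+O(\eta))\,2n\bar m\eps^4j^{-d}\kappa a^{d/\beta}\le(1+O(\eta))(1+t)^{d/\beta}\IH+o(1).\qed
\]

\section{Proof of Theorem \ref{thm:corner}}\label{app:corner}

A one-point prior near the uniform density shows that $\mathsf R(n,\eps)\lesssim\eps^2$, and that the error tends to $1/2$ if $m\eps^2\to0$. So we assume $m\eps^2\asymp1$. Then $m=o(n)$. We use the standard fact that densities in $\PH$ can be estimated with squared $L^2$ risk $O(n^{-2\beta/(2\beta+d)})$, which here is $O(\eps^2)$.

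\subsection{Upper bound}

We may assume $m\mathsf R_-\gtrsim1$. The first $(1-\eta)n$ points of $X$ and $Y$ form the training set $\mathcal D$. The other points are split into batches for the auxiliary steps.

\textbf{Large differences.} The achievability of \eqref{eq:GP} for $\PH$ also holds under $L^2$ separation \cite[Section~3.4]{GP}. By a majority vote, the test of \cite{GP} therefore has arbitrarily small error on pairs with $\|\delta\|_2\ge A\eps/2$, once the constant $A$ is large. We estimate $\|\delta\|_2$ within $O_P(\eps)$, and we use that test if the estimate exceeds $A\eps$. It remains to construct a test for pairs with $\|\delta\|_2\le2A\eps$.

\textbf{An estimator that is good on average.} Replace each point of $\mathcal D$, independently with probability $\eta$, by a uniform point. The result is a sample from the $(1-\eta)\eps$-separated pair with $\delta'=(1-\eta)\delta$ and $\mu'=(1-\eta)\mu+\eta$. The gain for this pair is $V'(f)=(1-\eta)V(f)-\eta\|f\|_2^2$.

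Under any prior, $\E V'$ is maximized by the ratio of the posterior means of $\delta'$ and $\mu'$, and the maximum is at least $\mathsf R_-$. All these ratios lie in a fixed H\"older ball $\mathcal K$ of order $\beta\wedge1$. The set of priors is weakly compact. For $\mathcal K$-valued estimators, $\E V'$ is concave in the estimator, and continuous and affine in the prior. By the minimax theorem \cite{Fan}, some $\mathcal K$-valued $\widehat f$ has $\E V'(\widehat f)\ge\mathsf R_--o(\eps^2)$ for every $\eps$-separated pair.

Fix a small $\eta_1>0$, and call $f$ \emph{good} if $V'(f)\ge\mathsf R_--\eta_1\eps^2$. Every $f$ has $V'(f)\le\|\delta\|_2^2/\eta\lesssim\eps^2$. Hence $\widehat f$ is good with probability at least some constant $c>0$.

\textbf{Amplification.} The replacement can be carried out in two stages. First resample each point from its own density with probability $\eta/C$, obtaining $\mathcal D_1$. Then replace each point, with a suitable probability, by a draw from a suitable density. This is possible because $p,q\le C$. Let $G_1=\PP(\widehat f\text{ is good}\mid\mathcal D_1)$ and $G=\E[G_1\mid\mathcal D]$.

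Reverse hypercontractivity \cite{MOS} states that if the coordinates of a product space are resampled with probability $1-e^{-r}$, then $\|\E[G_1\mid\mathcal D]\|_{b'}\ge\|G_1\|_b$ whenever $b'<b<1$ and $r\ge\log\frac{1-b'}{1-b}$. It is stated for positive functions on finite spaces, with no dependence on the space, and it extends to our setting by approximation. Take $b'=-b$ with $b>0$ small. Then
\[
\E G^{-b}\le1/\E G_1^b\le1/c .
\]
So $G$ is bounded away from zero in probability. Now repeat the random replacement, independently, a large constant number of times. With probability at least $1-\eta_1$, one of the resulting estimates is good.

\textbf{Selection.} A good $f$ has $V'(f)\ge0$, hence $\|f\|_2\le4A\eps/\eta$. Discard the estimates of larger norm. For each of the others, a fresh batch estimates $V'(f)$ with variance $O(\eps^2/n)=o(\eps^4)$. With probability $1-\eta_1-o(1)$, the empirically best one satisfies $V(f)\ge V'(f)\ge\mathsf R_--2\eta_1\eps^2$. By equicontinuity, $\|f\|_\infty\to0$ and $\|\delta\|_\infty\to0$. Apply Lemma~\ref{lem:linear}, and let $\eta_1\to0$ and then $A\to\infty$. \qed

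\subsection{Lower bound}

Take a prior that attains $\mathsf R_+$ up to $o(\eps^2)$. Mix both densities with the uniform one, giving it weight $\eta/(1+\eta)$. The new pairs lie in $\PH$, are $\eps$-separated, and are bounded away from zero. Let the subscript $l$ denote posterior means given $l$ points from each of $p$ and $q$. Samples from the new pair can be simulated from samples of the old one. By convexity of $(\delta,\mu)\mapsto\delta^2/\mu$,
\begin{equation}\label{eq:Rplus}
\E\int\widehat\delta_l^{\,2}/\widehat\mu_l\le\mathsf R_++o(\eps^2)\qquad\text{for all }l\le(1+\eta)n .
\end{equation}

The sequence $D_l=\E[\KL(p\|\widehat p_l)+\KL(q\|\widehat q_l)]$ is nonincreasing. The posterior mean minimizes the $\KL$ risk, and the densities are bounded below, so $D_n\lesssim\eps^2$. Hence some $l\in[n,(1+\eta)n-m]$ has $D_l-D_{l+m}\lesssim\eps^2m/n$. Give the statistician $l$ points from each simulator. Under the null hypothesis the $Z_j$ are further draws from $p$, so the chain rule gives
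\[
\E\,\KL\big(\PP_{Z\mid X,Y}\,\|\,\widehat p_l^{\,\otimes m}\big)\le m(D_l-D_{l+m})\lesssim m/n\to0 .
\]
The same holds under the alternative with $\widehat q_l$. Up to $o(1)$, the Bayes error is therefore the expected Bayes error of testing $\widehat p_l^{\,\otimes m}$ against $\widehat q_l^{\,\otimes m}$.

Let $W=m\int\widehat\delta_l^{\,2}/\widehat\mu_l$. When $W$ is bounded, $\|\widehat\delta_l/\widehat\mu_l\|_\infty\to0$ by equicontinuity. As in Lemma~\ref{lem:lower}, the log-likelihood ratio is then asymptotically $\mathcal N(\pm2W,4W)$, and the conditional error is $\Phi(-\sqrt W)+o(1)$. Large values of $W$ contribute arbitrarily little to $\E\,\Phi(-\sqrt W)$. So $\err\ge\E\,\Phi(-\sqrt W)-o(1)$. The function $w\mapsto\Phi(-\sqrt w)$ is convex and decreasing, so Jensen's inequality and \eqref{eq:Rplus} finish the proof. \qed

\section{Auxiliary technical results}\label{app:aux}

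\subsection{Proof of Proposition \ref{prop:G}}\label{app:propG}

Let $a=1/(2n)$. Let $W(\rho,C)$ be the minimum of $\sum_jv_j^2/(v_j+a)$ over $v\ge0$ with $\sum_jv_j\ge\rho^2$ and $\sum_jj^{2s}v_j\le C$. We have $m(\mu+\delta)^2+2n\mu^2\ge\bar m\delta^2$, with equality at $\mu=-t\delta$. Hence
\begin{equation}\label{eq:sandwich}
\bar mW(\rho,C)\le\IG\le\bar mW\big(\rho,C/(1+t)^2\big).
\end{equation}
Next, $W\asymp\rho^2\min\{1,n\rho^{2+1/s}\}$. For the upper bound, take $v$ constant on the first $c\rho^{-1/s}$ coordinates, with $c$ small. For the lower bound, any feasible $v$ has mass at least $\rho^2/2$ on the first $O(\rho^{-1/s})$ coordinates, and Jensen's inequality applies. This proves the first claim.

Now let $n\rho^{2+1/s}\to0$. Under the same constraints, $\sum_jv_j^2$ is minimized by $v_j^*=b(1-(j/J)^{2s})_+$, where
\[
\rho^2\sim\frac{2s}{2s+1}\,bJ,\qquad C\sim\frac{2s}{(2s+1)(4s+1)}\,bJ^{2s+1}.
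\]
This gives $\|v^*\|_2^2\sim\rho^4/D$ and $b=o(a)$. Every feasible $v$ satisfies $\langle v^*,v\rangle\ge\|v^*\|_2^2$, and so
\[
\sum_j\frac{v_j^2}{v_j+a}\ge\sum_j\Big(\frac{2v_j^*v_j}a-\frac{v_j^{*2}(v_j+a)}{a^2}\Big)\ge(1-o(1))\frac{\|v^*\|_2^2}a .
\]
Thus $W\sim2n\rho^4/D$. With \eqref{eq:sandwich}, this settles the case $m/n\to0$ and gives the upper bound when $m/n\to\infty$.

For the remaining lower bound, take a solution of \eqref{eq:IG}, and let $\mathcal B=\{j:|\mu_j+\delta_j|>\eta|\delta_j|\}$. If $\sum_{\mathcal B}\delta_j^2\gtrsim\rho^2$, then $\IG\gtrsim mn\rho^{4+1/s}$, which contradicts the upper bound. So $\sum_{\mathcal B}\delta_j^2=o(\rho^2)$. Off $\mathcal B$ we have $|\mu_j|\ge(1-\eta)|\delta_j|$ and $|\mu_j-\delta_j|\ge(2-\eta)|\delta_j|$. Therefore
\[
\IG\ge2n(1-\eta)^2\,W\big((1-o(1))\rho,\ C/(2-\eta)^2\big),
\]
and we let $\eta\to0$. \qed

\subsection{Proof of Lemma \ref{lem:fourth}}

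Expand the fourth power and group its eight factors by index. A nonzero term corresponds to a partition into blocks of size at least two, in which the two factors of each product lie in different blocks. For Wiener--It\^o integrals this is the moment formula of \cite[Chapter~12]{LP}. A block contributes $O(tb)$ if it contains a factor $\xi'$, and $O(b)$ otherwise. There are two, three or four blocks. At least one contains a $\xi'$, and at most two do not. The total is $O(tb^2+tb^3+t^2b^4)$. \qed

\subsection{Proof of Lemma \ref{lem:weights} and Proposition \ref{prop:D}}

Write $Q(w,\pi)=(\E[x^2A])^2/\E[u^2B]$. By Cauchy--Schwarz,
\begin{equation}\label{eq:weak}
\frac1{(\E[1/A])^2\,\E[u^2B]}\le Q(w,\pi)\le\mathcal J_\lambda(\pi)\qquad(\pi\in\bar\Pi_C).
\end{equation}
For $w_j=\lambda/(j+b)$ with $b\ge2$, Jensen's inequality gives $1/A\le u+b/\lambda$. Also $(j+b)^2\ge(j+1)(j+2)$ gives $u^2B\le1$. So $Q\ge(1+b/\lambda)^{-2}$, and in particular $K_C>0$.

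In each of four cases we name a value $K^0$. We give admissible weights with $\inf_{\bar\Pi_C}Q\ge(1-O(\eta)-o(1))K^0$, and a law in $\Pi_C$ with $\mathcal J_\lambda\le(1+O(\eta)+o(1))K^0$. By \eqref{eq:weak}, this shows that $K_C(\lambda)\sim K^0$ and proves part (i). To obtain part (ii), set $x=0$ with probability $\eta$ and multiply $x$ by $1+2\eta$. The other conditions in (ii) can be read off from the laws below.

\textbf{Case $\lambda_0=\infty$, with $K^0=1$.} Use the weights above with $b=\eta\lambda$, and the law $u=1$, $x=\pm1$.

\textbf{Case $\lambda_0=0$ and $C<\infty$, with $K^0=1/C$.} For $w_j=1/(j+1)$, both $A$ and $B$ tend to $1$ uniformly on $[0,C]$, and $\E u^2\le C$. The law with $u\in\{\eta,C-\eta\}$ and $x=\pm1$ has $\mathcal J_\lambda\to1/\E u^2=1/C+O(\eta)$.

\textbf{Case $\lambda_0=0$ and $C=\infty$, with $K^0=e\lambda$.} Take $w_0=1$ and $w_j=\eta/(j+1)$ for $j\ge1$. Then $1/A\le1+O(\lambda u)$ and $\lambda uB\le\lambda ue^{-\lambda u}+\eta^2\le1/e+\eta^2$. So $\E[1/A]\le1+o(1)$ and $\E[u^2B]\le(1/e+\eta^2)/\lambda$.

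For the law, take $(u,x)=(1/\lambda,0)$ with probability $\varpi=(1-\eta)\lambda/(1-\eta\lambda)$. Otherwise take $u=\eta$ and $x=\pm1/(1-\varpi)$. Then $a_j\le(1+o(1))(\eta\lambda)^j/j!$ and $b_j\ge(1-\eta)/(e\lambda\,j!)$. Hence $a_j\lesssim\lambda b_j$ and $\mathcal J_\lambda\le(1+o(1))e\lambda/(1-\eta)$.

\textbf{Case $0<\lambda_0<\infty$, with $K^0=K_C(\lambda_0)$.} We first note a continuity property. Consider laws with $\E u=1$ under which $x=0$ unless $|x|\vee u\le R$. For these,
\[
a_j^2/b_j\le\E[x^4u^{-2}\poi_j(\lambda u)]\le R^4\lambda^2(\lambda R)^{j-2}/j!\qquad(j\ge2).
\]
Each $a_j$ and $b_j$ is weakly continuous, and $b_j>0$. So $\mathcal J_\lambda(\pi)$ is jointly continuous in $(\lambda,\pi)$ on this set. In particular, a fixed nearly optimal law at $\lambda_0$ serves for part (ii).

To find the weights, work at $\lambda=\lambda_0$. Let $w$ range over the positive sequences for which $(j+1)w_j$ is eventually constant, and put $F(w,\pi)=\E[2x^2A-u^2B]\le Q(w,\pi)$. Suppose that no $w$ has $F\ge c$ on all of $\bar\Pi_C$, where $c>0$. We show that $K_C(\lambda_0)\le c$.

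Let $w^R_j=\sqrt R/(R\vee(j+1))$ for integers $R\ge1$. Apply Lemma~\ref{lem:minimax} to the weights $w^R$ and $\widetilde w+w^1/R$, where $\widetilde w\ge0$ is rational and finitely supported. We obtain laws $\pi_l$. For $w^R$ we have $A\gtrsim\sqrt R/(R+u)$ and $u^2B\lesssim u$, uniformly in $R$. Hence $\limsup_l\E_{\pi_l}[x^2/(R+u)]\lesssim R^{-1/2}$. By Cauchy--Schwarz,
\[
\limsup_l\E_{\pi_l}[|x|\one\{u>R\}]\lesssim R^{-1/4},\qquad\limsup_l\E_{\pi_l}[x^2\one\{u\le R\}]\lesssim\sqrt R .
\]
So $|x|$ is uniformly integrable. A subsequence of $\pi_l$ converges weakly to a law $\pi$ with $\E|x|\ge1$ and $\E u\le1$, where $\E u=1$ if $C<\infty$.

The function $x^2A$ is continuous and nonnegative, and $u^2B$ is continuous and bounded. Therefore $F(\widetilde w+w^1/R,\pi)\le c$. Let $R\to\infty$ and optimize over $\widetilde w$. This gives $\mathcal J_{\lambda_0}(\pi)\le c$, with the conventions $0/0=0$ and $a/0=\infty$ for $a>0$.

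It remains to move $\pi$ into $\Pi_C$. If $\E u<1$, mix in an atom of small probability, with $x=0$ and large $u$, to restore $\E u=1$. Next, set $x=0$ where $|x|\vee u$ is very large. Neither step increases $\mathcal J$, and both change $\E|x|$ arbitrarily little. Now discretize, and shrink $u$ slightly towards $1$; the continuity property applies. Finally rescale $x$, noting that $\mathcal J$ is homogeneous of degree four. This proves $K_C(\lambda_0)\le c$.

Thus some fixed $w$ has $Q\ge(1-\eta)K^0$ at $\lambda_0$. The functions $(1+\lambda u)A$ and $(1+\lambda u)^2B$ are positive and continuous in $\lambda u\in[0,\infty]$. So replacing $\lambda_0$ by $\lambda$ changes $A$ and $B$ by factors $1+o(1)$, uniformly in $u$. This completes the last case.

\textbf{The rest of Proposition~\ref{prop:D}.} We have found the limits of $K_C$ and shown that it is continuous. It is nondecreasing, because Poisson thinning lowers $\lambda$ and cannot increase $\sum_ja_j^2/b_j$. Similarly $\Gamma_C$ is nondecreasing, because adding noise lowers $\sigma$.

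With $r=x\sqrt{\sigma/u}$ we have $\sigma\mathcal G_\sigma=\E(\E[r\mid u,r+\xi])^2$. This is convex in the law of $(u,r)$, and the constraint reads $\E|r|\sqrt u\ge\sqrt\sigma$. So $\sigma\Gamma_C(\sigma)$ is a convex function of $\sqrt\sigma$, and hence continuous. The constraint implies $\E r^2\ge\sigma$. Comparing with the best linear estimator of $r$ gives $\Gamma_C\ge\sigma/(1+\sigma)$. The law $u=1$, $x=\pm1$ gives $\Gamma_C\le\E\tanh^2(\sigma+\sqrt\sigma\xi)\le\min\{1,\sigma+\sigma^2\}$. \qed

\subsection{Proof of Lemma \ref{lem:phi}}

Write $\sigma$ for $\sigma_0$, and let $F(\phi,\pi)=\E_\pi g_\phi$, which is concave in $\phi$. By \eqref{eq:lip},
\begin{equation}\label{eq:gphi}
g_\phi(u,x)=2x\phi(v)-u\phi(v)^2+O(\sqrt u),\qquad v=(u,\sqrt\sigma x).
\end{equation}
For $\phi^0=y/(1+|v|)$ this gives $F(\phi^0,\pi)\ge c_1\E|x|-c_2$, with $c_1>0$. Mixing in a small multiple of $\phi^0$ supplies the second bound of the lemma. So it suffices to show that if no $\phi$ has $F\ge c$ on all of $\bar\Pi_C$, then $\Gamma_C(\sigma)\le c$.

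Apply Lemma~\ref{lem:minimax} to a countable uniformly dense subset of $\mathcal F$ that contains $\phi^0$. Then $\E_{\pi_l}|x|$ is bounded, and so $\limsup_lF(\phi,\pi_l)\le c$ for every $\phi\in\mathcal F$. Pass to a subsequence along which $\pi_l\to\pi$ weakly and $\E_{\pi_l}|x|$ converges. The parts of the two means that escape to infinity are
\[
u_\infty=1-\E_\pi u,\qquad x_\infty=\lim_l\E_{\pi_l}|x|-\E_\pi|x| .
\]

Let $\phi_1\in\mathcal F$ have compact support, and let $b\ge0$. Let $\phi_2$ be $y/(\sqrt\sigma(1+u))$ clipped to $[-b,b]$, multiplied by a Lipschitz cutoff that is $0$ for $|v|\le R$ and $1$ for $|v|\ge2R$. Then $\phi=\phi_1+\phi_2\in\mathcal F$. By \eqref{eq:gphi},
\[
g_\phi\ge2b|x|-b^2u-o(u+|x|)\qquad\text{as }u+|x|\to\infty .
\]
Fatou's lemma, applied to $g_\phi-2b|x|+b^2u$, gives $c\ge F(\phi,\pi)+2bx_\infty-b^2u_\infty$. Let $R\to\infty$, and then optimize over $\phi_1$ and $b$. As $\pi$ is symmetric, odd functions $\phi_1$ suffice. We find that $x=0$ almost surely on $\{u=0\}$, and that
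\[
\mathcal G_\sigma(\pi)+x_\infty^2/u_\infty\le c ,
\]
with the same conventions for division by zero as before.

Now mix $\pi$, with weight $1-\theta$, with the symmetric two-point law at $(u'/\theta,\pm x_\infty/\theta)$, where $u'=1-(1-\theta)\E_\pi u\ge u_\infty$. If $C<\infty$, then $u_\infty=x_\infty=0$ and the added atom is $(1,0)$. The mixture has $\E u=1$ and $\E|x|\ge1-\theta$. By convexity it has $\mathcal G_\sigma\le c$.

Put $r=x\sqrt{\sigma/u}$, with $r=0$ where $u=0$. The mean squared error of $\E[r\mid u,r+\xi]$ is at most one, so $\E r^2\le\sigma c+1$. Keep $r$, and replace $u$ by a finitely valued function of $u$ that lies in $(0,C)$, has mean one, and is close to $u$ in $L^1$. This does not increase $\mathcal G_\sigma$. Then replace $r$ by a finitely valued odd function of $r$ that is close to it in $L^2$. This changes $\mathcal G_\sigma$ arbitrarily little, because the minimum mean squared error in Gaussian noise is weakly continuous in the input law \cite{WV}. Both steps change $\E|r|\sqrt u$ arbitrarily little. Hence $\sigma'\Gamma_C(\sigma')\le\sigma c$ for every $\sigma'<\sigma$. By continuity, $\Gamma_C(\sigma)\le c$. \qed

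\subsection{Proof of Lemma \ref{lem:kernel}}

\textbf{Existence of $\kappa$.} The function $\mathcal H$ is convex and nondecreasing. Given a random $f$ and an integer $j$, let $f'=j^\beta f((i+\cdot)/j)$, where $i$ is uniform on $\{0,\dots,j-1\}^d$. Then $[f']_\beta\le1$ and $\E\|f'\|_1=j^\beta\E\|f\|_1$. By convexity, $\|\E f'\otimes f'\|_2^2\le j^{\beta\gamma}\|\E f\otimes f\|_2^2$. So
\[
\mathcal H(j^\beta a)\le j^{\beta\gamma}\mathcal H(a).
\]
Fix $a_0$. As $a\to0$, choose $j$ with $j^\beta a\ge a_0$ and $j^\beta a\to a_0$. This gives $\liminf_{a\to0}a^{-\gamma}\mathcal H(a)\ge a_0^{-\gamma}\mathcal H(a_0)$. Hence the limit exists and equals the supremum. It is finite, as shown by smooth bumps with independent signs on a grid of mesh $\asymp a^{1/\beta}$.

Let $P_j$ be the $L^2$ projection onto piecewise polynomials of degree $\underline\beta$ on the grid of mesh $1/j$. It has rank $O(j^d)$, and $\|f-P_jf\|_2\lesssim j^{-\beta}$. Since $\E\|P_jf\|_2^2=\operatorname{tr}(P_j\,\E f\otimes f)$,
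\begin{equation}\label{eq:trace}
\E\|f\|_2^2\lesssim j^{-2\beta}+j^{d/2}\|\E f\otimes f\|_2 .
\end{equation}
With $j=1$ this gives $\mathcal H(a)\gtrsim a^4$ for large $a$. So $\kappa>0$.

\textbf{Part (i).} Let $b=\gamma\kappa a^{\gamma-1}$. Let $c$ be the infimum of $\|\E f\otimes f\|_2^2-b\,\E\|f\|_1$ over random $f$ with $[f]_\beta\le1$. As $a\to0$, the convex functions $r\mapsto\mathcal H(ra)/(\kappa a^\gamma)-\gamma r$ converge pointwise to $r^\gamma-\gamma r$. So $c\ge-(\gamma-1+\eta)\kappa a^\gamma$ for small $a$.

Take a minimizing sequence. By the parallelogram law, $\E f\otimes f$ converges in $L^2$ to a positive semidefinite kernel $H_0$. Then $\E\|f\|_1$ converges to some $y$, and $c=\|H_0\|_2^2-by$. The kernel is bounded, because $\|f\|_\infty\lesssim1+\|f\|_2$ and \eqref{eq:trace} holds. Mix the minimizing sequence with a small point mass at any $f$ with $[f]_\beta\le1$. This gives
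\[
2\langle H_0,f\otimes f-H_0\rangle\ge b(\|f\|_1-y).
\]
Equivalently, $2\langle f,H_0f\rangle-\|H_0\|_2^2\ge b\|f\|_1+c$, which is the claim.

\textbf{Part (ii).} Take $f_0$ with $[f_0]_\beta\le1$, $\E\|f_0\|_1\ge a$ and $\|\E f_0\otimes f_0\|_2^2\le(1+\eta)\kappa a^\gamma$. By \eqref{eq:trace} with $j\asymp a^{-1/\beta}$, we have $\E\|f_0\|_2^2\lesssim a^2$. Let $0\le\chi\le1$ be smooth and compactly supported in the open cube, with $\|1-\chi\|_2$ so small that $\E\|(1-\chi)f_0\|_1\le\eta a/3$. This choice does not depend on $a$. Put
\[
f=\epsilon_0\,\chi f_0\,\one\{\|f_0\|_2\le\theta\},
\]
where $\epsilon_0\in\{-1,0,1\}$ is independent and symmetric, with $\PP(\epsilon_0=0)=\eta/3$.

The indicator and $\epsilon_0$ lower $\E f_0\otimes f_0$ in the positive semidefinite order, and $|\chi|\le1$. So the $L^2$ norm of this kernel does not increase. The indicator lowers the expected $L^1$ norm by $O(a^2/\theta)$, which is less than $\eta a/3$ for small $a$. Hence $\E\|f\|_1\ge(1-\eta)a$.

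It remains to choose $\theta$. By the Arzel\`a--Ascoli theorem, the conditions $[f_0]_\beta\le1$ and $\|f_0\|_2\le\theta$ force all derivatives of $f_0$ up to order $\underline\beta$ to be $o_\theta(1)$ as $\theta\to0$. Let $|\alpha|=\underline\beta$. By the Leibniz rule, $(\chi f_0)^{(\alpha)}$ has H\"older constant at most $1+o_\theta(1)$ on the cube. Its absolute value is at most $o_\theta(1)$ times the distance to the boundary. The first bound handles two points in the same lattice cube, and the second handles two points in different cubes. A small enough $\theta$, independent of $a$, completes the proof. \qed

\end{document}
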